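# Theta divisors and discriminants for curves with plane singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the height of the theta divisor on the compactified Jacobian of a family of integral curves with planar singularities. We then compare it with the height of the theta divisor of the stable model. As a result, stable reduction changes the Hodge lattice of a plane curve by at most one sixth of the valuation of its discriminant. This holds over every discrete valuation ring and for every special fiber, and the constant is optimal. We deduce a bound for Néron differentials of plane curves over number fields and a Durfee-type inequality in mixed characteristic.

## Introduction

Let $E$ be an elliptic curve over $\mathbb Q$, given by an integral Weierstrass equation with discriminant $\Delta$ and invariant differential $\omega$. The Néron differential of $E$ is $u\omega$ for an integer $u$, and
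$$u^{12}\mid\Delta .$$
The reason is that $\Delta\omega^{12}$ is a modular form.

Now let $C$ be a smooth plane curve of any degree. An integral equation of $C$ again provides a discriminant $\Delta$ and a basis of differentials. The Néron differentials of the Jacobian form a sublattice of some index $u$. In genus at least three, however, the Hodge class and the boundary classes on the moduli space of curves are independent. It is therefore unclear whether $\Delta$ controls $u$ uniformly in the degree, especially at primes of wild ramification.

We prove that
$$u^{6}\mid\Delta ,$$
and that no larger exponent works in all degrees. The proof uses the compactified Jacobian. For curves with planar singularities, its dimension does not jump in families. Hence the height of its theta divisor is determined in codimension one on the base, where the curves are nodal. On the other hand, this height can only increase under stable reduction, because the direct image of a sheaf without cohomology has no cohomology.

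**Remarks.** (1) The strategy of passing to the universal planar curve and extending across codimension two comes from D. Arinkin's proof of autoduality [Ar]. For recent work on the duality itself, see [MSY, To]. We neither extend that duality nor use the Poincaré sheaf.

(2) Inequalities of this kind have been studied over $\mathbb C$. S.-L. Tan [Ta] obtains the constant $4$ for minimal regular models of arbitrary curves. The closest work is that of M. Enokizono [En], who gives a slope equality for complex surfaces fibered in plane curves of degree $d$ and derives a Durfee-type inequality from it. His equality corresponds to the better constant $6(d-1)/(d-2)$. We do not reach that constant, and we claim no priority for our inequalities over $\mathbb C[[t]]$. Our point is that they hold in mixed characteristic, without any tameness assumption.

(3) Comparing two models through the determinants of their lattices of sections is a standard device in the theory of stability; see for instance [WX].

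## 1. Main results

### 1.1. Summary of main results

Let $\mathcal C\to B$ be a flat projective family of geometrically integral curves of arithmetic genus $g$ with planar singularities. Let $\pi:\overline J\to B$ be the compactified Jacobian of degree $g-1$. It parametrizes torsion-free sheaves $F$ of rank one with $\chi(F)=0$. It is projective and flat over $B$, and its fibers are integral local complete intersections of dimension $g$ [AIK, AK]. It carries the line bundle
$$O(\Theta)=\det R\Gamma(F)^{-1}$$
and a canonical section $\theta$, which vanishes exactly where $H^0(F)\ne0$.

Denote by $\lambda$ the determinant of the Hodge bundle on $B$, and by $\delta$ the class of the discriminant (see Section 3).

**Theorem A.** *Suppose $g\ge3$. For every integer $n$, we have in $\operatorname{Pic}(B)\otimes\mathbb Q$*
$$12\,\det R\pi_*O(n\Theta)=n^{g-1}(n-1)\bigl(6n\lambda-(n+1)\delta\bigr).$$
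*In particular, the coefficient of $n^{g+1}$ in $\det R\pi_*O(n\Theta)$, which is the normalized height of $\Theta$, equals $(6\lambda-\delta)/12$.*

**Remark.** For smooth curves, this is a form of L. Moret-Bailly's key formula [MB]. For stable curves, direct images of products of divisors are studied in much greater generality in [BMP].

Now let $R$ be any discrete valuation ring, with fraction field $K$, valuation $v$, and uniformizer $\varpi$. We extend $v$ to every discrete valuation ring dominating $R$. If $\ell$ and $\ell'$ are lattices in a line, generated by $s$ and $s'$, set
$$[\ell:\ell']=v(s'/s).$$

Let $\mathcal C$ be a flat projective curve over $R$ whose generic fiber $C$ is smooth and geometrically connected of genus $g\ge2$. We consider two kinds of such models, and define the *discriminant* $\delta(\mathcal C)$ for each.

* The geometric special fiber is reduced and has planar singularities. Locally, $\mathcal C$ is given by an equation $f(x,y)=0$. Then $\delta(\mathcal C)$ is the length over $R$ of the singular subscheme $f=f_x=f_y=0$.

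* $\mathcal C$ is a *spectral curve*. That is, it is given in the total space of $O_{\mathbb P^1}(e)$, $e\ge1$, by an equation
$$y^m+a_1y^{m-1}+\dots+a_m=0,\qquad a_i\in H^0(\mathbb P^1_R,O(ie)).$$
Its special fiber may be non-reduced. Then $\delta(\mathcal C)=v(\Delta(a))$, where $\Delta$ is the primitive irreducible polynomial over $\mathbb Z$ defining the locus of singular curves.

The definitions agree when both apply. If the residue field is infinite, every flat plane curve over $R$ becomes a spectral curve with $e=1$ after a change of coordinates.

The line $\det H^0(C,\Omega^1)$ contains the lattice $\lambda(\mathcal C)=\det H^0(\mathcal C,\omega_{\mathcal C/R})$. After an extension of $R$, it also contains the lattice $\lambda_{st}$ given by the stable model. Set
$$c(\mathcal C)=[\lambda(\mathcal C):\lambda_{st}].$$
Finally, let $\delta_0(C)\ge0$ be the sum of $v(t)$ over the non-separating nodes $xy=t$ of the stable model.

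**Theorem B.** *Suppose $g\ge3$, and that either*

1. *the special fiber of $\mathcal C$ is geometrically integral with planar singularities, or*
2. *$\mathcal C$ is a spectral curve, with arbitrary special fiber.*

*Then*
$$6\,c(\mathcal C)\le\delta(\mathcal C)-\delta_0(C).$$

**Remarks.** (1) The constant $6$ is optimal over every $R$. Take $d$ invertible in $R$, and let $\mathcal C$ be the curve $x^d+y^d+\varpi^dz^d=0$. Then $\delta(\mathcal C)=d(d-1)^2$. Rescaling $x$ and $y$ gives a smooth model and shows that $c(\mathcal C)=\binom d3$. The ratio $\delta(\mathcal C)/c(\mathcal C)$ tends to $6$.

(2) Some hypothesis on non-reduced fibers is necessary. Let $C_0$ be a complex curve with a free involution, and let $\mathcal C$ be the quotient of $C_0\times\operatorname{Spec}\mathbb C[[\sqrt t]]$ by the diagonal involution. This model is regular and has $c(\mathcal C)=(g-1)/4$. Its discriminant, understood as the difference of the Euler characteristics of the fibers, is only $g-1$.

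The Néron model of the Jacobian $J$ of $C$ gives a third lattice $\lambda_N$. The number $c(J)=[\lambda_N:\lambda_{st}]\ge0$ is C.-L. Chai's *base change conductor* [Ch]. Theorem B thus bounds the sum
$$c(\mathcal C)=[\lambda(\mathcal C):\lambda_N]+c(J).\tag{1}$$

**Corollary.** *Let $F$ be a ternary form of degree $d\ge4$ over the ring of integers of a number field, with discriminant $\Delta(F)\neq0$. Set*
$$\omega_F=\bigwedge_{i+j\le d-3}\frac{x^iy^j\,dx}{F_y(x,y,1)},$$
*and write the determinant of the module of Néron differentials of the Jacobian as $\mathfrak u\,\omega_F$. Then $\mathfrak u^6$ divides $\Delta(F)$.*

Our last result is local. Suppose $R$ is complete with algebraically closed residue field. Let $S=\operatorname{Spec}R[[x,y]]/(f)$, and assume that P. Deligne's Milnor number [De]
$$\mu(S/R)=\operatorname{length}R[[x,y]]/(f,f_x,f_y)$$
is finite. Then $S$ is a normal surface singularity. Its geometric genus $p_g(S)$ is the length of $R^1\rho_*O$ for a resolution $\rho$ of $S$.

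**Theorem C.** *We have $6\,p_g(S)\le\mu(S/R)$. Moreover, over any discrete valuation ring, $6\,c(\mathcal C)\le\delta(\mathcal C)$ for every model whose geometric special fiber is reduced with planar singularities.*

**Remarks.** (1) For $R=\mathbb C[[t]]$, the number $\mu(S/R)$ is the sum of the Milnor numbers of $S$ and of its special fiber. Theorem C is thus a relative, and weaker, form of the inequality $6p_g\le\mu$ conjectured by A. Durfee [Du]. For regular $\mathcal C$, the second statement is an arithmetic analog of the bound on the spectral genus proposed in [EF].

(2) If $\mathcal C$ is regular and the residue field is perfect, S. Bloch's formula [Bl] identifies $\delta(\mathcal C)$ with the total dimension of the vanishing cycles, including the Swan conductor. For reduced special fibers, Theorem C bounds $c(J)$ by one sixth of this dimension.

### 1.2. Organization

Section 2 constructs compactified Jacobians with an ample theta bundle and bounds their dimension. Section 3 concerns discriminants. Theorem A is proved in Section 4. Section 5 contains the key step, which compares theta functions on a model with those on the stable model, and the proof of Theorem B. The Corollary and Theorem C are derived in Section 6.

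## 2. Compactified Jacobians of degree $g-1$

In this section, $B$ is a connected smooth scheme of finite type over $\mathbb Z$. Let $\mathcal C\to B$ be a flat projective family of geometrically connected curves whose generic fiber is smooth of genus $g$. Fix a relatively ample line bundle $O(1)$, of degree $d$ on the fibers.

### 2.1. The theta bundle

A sheaf with $\chi=0$ on a projective curve is *semistable* if it has no subsheaf with $\chi>0$. It is *acyclic* if all of its cohomology vanishes. An acyclic sheaf is semistable, because a subsheaf with $\chi>0$ has a nonzero section.

We use the following results of C. Simpson and A. Langer [Si, La]. There is a projective $B$-scheme $M$ that corepresents the functor of semistable sheaves $F$ on the fibers with $\chi(F(k))=dk$, and continues to do so after flat base change. Its geometric points are $S$-equivalence classes. It is a quotient in the sense of geometric invariant theory, and it has these properties:

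* The map $q$ from the stack of semistable sheaves to $M$ satisfies $q_*O=O$.
* For suitable $k>l>0$, a positive power of $\det R\Gamma(F(k))^{l}\otimes\det R\Gamma(F(l))^{-k}$ descends to a relatively ample line bundle on $M$.
* Given a discrete valuation ring over $B$, a semistable sheaf on the generic fiber extends to a flat family of semistable sheaves after an extension of the ring.

**Lemma 2.1.** *For some $a>0$, the line bundle $\det R\Gamma(F)^{-a}$ descends to a relatively ample line bundle $O(a\Theta)$ on $M$. The section $\theta^a$ descends as well, and it is nonzero exactly at the classes of acyclic sheaves.*

*Proof.* Since $q_*O=O$, a descent is unique if it exists, and sections descend automatically. So we may work locally on $B$. After replacing $O(1)$ by a power, we may assume that it has two sections without common zeros. They give exact sequences
$$0\to F(k-1)\to F(k)^{\oplus2}\to F(k+1)\to0.$$
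Hence $\det R\Gamma(F(k))\simeq\det R\Gamma(F)\otimes N^k$ for a line bundle $N$ on the stack. Therefore
$$\det R\Gamma(F(k))^{l}\otimes\det R\Gamma(F(l))^{-k}\simeq\det R\Gamma(F)^{-(k-l)}.\qquad\square$$

Let $\pi:X\to B$ be the normalization of the closure in $M$ of $\operatorname{Pic}^{g-1}$ of the generic fiber. For $n$ divisible by $a$, set
$$D_n=\det R\pi_*O(n\Theta).$$
We do not claim that $\pi$ is flat. The determinant is defined because $B$ is regular.

**Lemma 2.2.** *Over the locus of geometrically integral curves with planar singularities, $X=\overline J$.*

*Proof.* Over this locus, $M=\overline J$, since they corepresent the same functor. The scheme $\overline J$ is flat over $B$ and Cohen-Macaulay. Its generic fiber is smooth and all of its fibers are generically smooth, so it is regular in codimension one. Thus it is normal, and its generic fiber is dense. $\square$

### 2.2. Stable curves

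The following lemma is essentially due to A. Beauville [Be]; see also [Al]. We include a proof, since we need it in all characteristics.

**Lemma 2.3.** *Suppose the fibers of $\mathcal C$ are stable curves. Then every fiber of $X$ has dimension at most $g$, and the zero locus of $\theta^a$ in it has dimension less than $g$.*

*Proof.* Every point of $X$ is represented by a flat semistable limit of line bundles. Such a limit has rank one on each component. It is therefore the direct image of a line bundle $L$ on a partial normalization $C'$ of the fiber.

Let $Z_i$ be the normalized components of $C'$, and set $\chi_i=\chi(Z_i,L)$. The number of nodes of $C'$ is $\sum\chi_i$. For a set $I$ of components, apply semistability to the subsheaf of sections vanishing on all other components. This gives
$$\sum_{i\in I}\chi_i\le\#\{\text{nodes of $C'$ lying on a component in }I\}.\tag{2}$$
Taking $I$ to be the complement of one component, we see that every $\chi_i\ge0$. So only finitely many multidegrees occur. Line bundles of a given multidegree form an irreducible variety of dimension at most $g$. It remains to find an acyclic one.

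By (2) and Hall's marriage theorem, we can choose a branch $p^+$ at each node so that exactly $\chi_i$ chosen branches lie on $Z_i$. Denote the other branch by $p^-$. Choose $L|_{Z_i}$ so that its twist by minus the chosen points is acyclic. This is possible because the twist has $\chi=0$.

A section of $L$ is a collection of sections on the $Z_i$ satisfying $s(p^+)=t_p\,s(p^-)$, where the $t_p\neq0$ are gluing parameters. These equations have no nonzero solution when all $t_p=0$. Hence they have none for general $t_p$. $\square$

### 2.3. Spectral curves

Set $g_r=er(r-1)/2-r+1$. A spectral curve of degree $m$ has genus $g_m$.

**Lemma 2.4.** *Let $B$ be the affine space of coefficients $(a_1,\dots,a_m)$ over $\mathbb Z$, and let $\mathcal C$ be the universal spectral curve. Then every fiber of $X$ has dimension at most $g=g_m$.*

*Proof.* We prove the bound for $M$, taking $O(1)$ to be pulled back from $\mathbb P^1$. Rescaling $y$ defines an action of $\mathbb G_m$ on $M$ and contracts $B$ to the origin. By upper semicontinuity, it suffices to consider the curve $y^m=0$ over an algebraically closed field.

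A pure sheaf on this curve is a vector bundle $E$ on $\mathbb P^1$ with a nilpotent map $\phi:E\to E(e)$. We claim that the stack of such pairs of rank $r$ has dimension at most $g_r-1$. The argument follows G. Laumon [Lau].

Equip $E$ with the flag $\ker\phi^i$, and let $r_i$ be the ranks of its graded pieces. Let $\mathfrak p\subset\mathcal End(E)$ be the sheaf of endomorphisms preserving the flag, and let $\mathfrak n\subset\mathfrak p$ consist of those that vanish on the graded pieces. Deformations of the pair together with its flag are governed by the complex
$$[\,\cdot\,,\phi]:\mathfrak p\to\mathfrak n(e).$$
At the generic point of $\mathbb P^1$, the kernel is the centralizer of $\phi$. It has dimension $\sum r_i^2=\operatorname{rk}\mathfrak p-\operatorname{rk}\mathfrak n$. So the cokernel is torsion, and the second hypercohomology vanishes. The stack of such triples is therefore smooth of dimension
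$$\chi(\mathfrak n(e))-\chi(\mathfrak p)=\frac e2\Bigl(r^2-\sum r_i^2\Bigr)-\sum r_i^2\le g_r-1.$$
This proves the claim.

A stable pair has automorphism group $\mathbb G_m$, so stable pairs of rank $r$ depend on at most $g_r$ parameters. Every point of the fiber of $M$ is represented by a sum of stable pairs of total rank $m$. The lemma now follows from $g_{r+s}-g_r-g_s=ers-1\ge0$. $\square$

## 3. Discriminants

Consider a family of reduced curves with planar singularities over a regular base $B$, with smooth generic fiber. Its singular subscheme $\Sigma$ is finite over $B$ and does not dominate $B$. Étale locally, $\Sigma$ is cut out in $B\times\mathbb A^2$ by $f,f_x,f_y$, and these form a regular sequence for dimension reasons.

The direct image of $O_\Sigma$ is a torsion sheaf on $B$. Let $\delta$ be its associated Cartier divisor [KM]. By the Koszul resolution, $\delta$ commutes with base change to any regular base over which the generic fiber remains smooth. Over $R$, its degree is the length of $O_\Sigma$. A node $xy=t$ contributes the divisor of $t$.

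Let $\mathcal M$ be the stack over $\mathbb Z$ of geometrically integral curves of genus $g\ge3$ with planar singularities. It is smooth over $\mathbb Z$, because such curves are unobstructed. The class $\delta$ in Theorem A is pulled back from $\mathcal M$.

**Lemma 3.1.** *Let $B$ be either a smooth chart of $\mathcal M$, or the space of coefficients of spectral curves of genus $g\ge3$. In the second case, set $\delta=\operatorname{div}\Delta$. Let $U\subset B$ be the locus of geometrically integral nodal curves. Then $B-U$ has codimension at least two, and $\delta|_U$ is the pullback of the boundary divisor $\delta_0\subset\overline{\mathcal M}_g$.*

*Proof.* Smooth curves are dense in each fiber of $B\to\operatorname{Spec}\mathbb Z$. So it suffices to work in characteristic zero.

For $\mathcal M$, deformations of a curve map smoothly onto the product of the versal deformation spaces of its singularities. It is classical that the discriminant of a plane curve singularity generically parametrizes curves with a single node. This proves the first claim, and the second follows from the contribution of a node.

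For spectral curves, being singular at a given point of the surface imposes three independent affine conditions. Hence the locus of singular curves is irreducible. Move the point to $x=y=0$. Using the monomials $x^2$, $xy$, $y^m$ and Bertini's theorem, we see that a general curve singular at this point has a node there and is smooth elsewhere.

Such a curve is irreducible: two components of degrees $m_1,m_2$ would have intersection number $em_1m_2$, and this is at least two when $g\ge3$. Finally, the total space of the universal spectral curve is smooth, so the pullback of $\delta_0$ is reduced. It thus equals $\operatorname{div}\Delta$ on $U$. $\square$

In particular, the two definitions of $\delta$ agree on the locus of reduced spectral curves, since they agree on $U$.

## 4. Proof of Theorem A

The construction of Section 2 commutes with étale base change. Applied to charts of $\overline{\mathcal M}_g$, it gives line bundles $D_n$ on this stack over $\mathbb Z$, for $n$ divisible by some $a$.

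**Proposition 4.1.** *For $g\ge3$ and $n>0$ divisible by $a$, we have in $\operatorname{Pic}(\overline{\mathcal M}_g)\otimes\mathbb Q$*
$$12D_n=n^{g-1}(n-1)\bigl(6n\lambda-(n+1)\delta_0\bigr).$$

*Proof.* The stack $\overline{\mathcal M}_g$ is smooth and proper over $\mathbb Z$ with geometrically irreducible fibers. A line bundle on it that is trivial over $\mathbb C$ is therefore trivial over $\mathbb Q$, and then over $\mathbb Z$. So we may work over $\mathbb C$.

Here $X$ is the canonical compactified Jacobian. By [Al, §5], it is flat over the base with seminormal fibers, and $\Theta$ is a relative Cartier divisor. Over the locus of curves of compact type, $X$ is a torsor over the relative Jacobian, and $\Theta$ is a principal polarization.

On that locus, the Grothendieck-Riemann-Roch theorem gives
$$D_n=n^{g+1}\frac{\pi_*\Theta^{g+1}}{(g+1)!}-n^g\frac\lambda2\qquad(n\ge1).$$
The section $\theta$ trivializes $\pi_*O(\Theta)$, so $D_1=0$. Therefore $D_n=n^g(n-1)\lambda/2$ there. The complement of this locus is the irreducible divisor $\delta_0$. Hence on $\overline{\mathcal M}_g$,
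$$D_n=\tfrac12n^g(n-1)\lambda-\beta_n\delta_0\qquad\text{for some }\beta_n\in\mathbb Q.$$

To find $\beta_n$, take a general pencil of plane cubics $\mathcal E\to\mathbb P^1$. Let $\sigma$ be the section given by a base point, and attach a fixed smooth curve $Z$ of genus $g-1$ along $\sigma$. This family has $\deg\lambda=1$ and $\deg\delta_0=12$.

Direct sum of sheaves defines a map from $\mathcal E\times\operatorname{Pic}^{g-2}(Z)$ to $X|_{\mathbb P^1}$. It is bijective, and so it is an isomorphism by seminormality of the fibers. It identifies $O(\Theta)$ with $O(\sigma)\boxtimes O(\Theta_Z)$.

Since $\sigma^2=-1$, the direct image of $O(n\sigma)$ has degree $-(2+3+\dots+n)$. Also $h^0(n\Theta_Z)=n^{g-1}$. Thus
$$-\tfrac12n^{g-1}(n-1)(n+2)=\tfrac12n^g(n-1)-12\beta_n,$$
and $12\beta_n=n^{g-1}(n^2-1)$. $\square$

*Proof of Theorem A.* As $\overline J$ is flat, both sides commute with base change. So it suffices to work on $\mathcal M$.

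For positive multiples $n$ of $a$, Lemma 2.2 and Proposition 4.1 give the identity on the locus of nodal curves. By Lemma 3.1 and the smoothness of $\mathcal M$, it holds on $\mathcal M$. Both sides are polynomial in $n$ [KM], so it holds for all $n$. $\square$

## 5. Comparison with the stable model

Let $\mathcal C$ be as in Theorem B. The numbers $c(\mathcal C)$, $\delta(\mathcal C)$, and $\delta_0(C)$ do not change when we extend $R$ and $v$. So we may assume that $R$ is complete with algebraically closed residue field, and that $C$ has a stable model $\mathcal C'$ over $R$. Rescale $v$ so that $v(\varpi)=1$.

The model $\mathcal C$ is induced by a map $b:\operatorname{Spec}R\to B$, with $B$ as in Lemma 3.1. The model $\mathcal C'$ is induced by a map $b':\operatorname{Spec}R\to B'$, where $B'$ is an étale chart of $\overline{\mathcal M}_g$. Objects over $B'$ are marked with a prime. Throughout this section, $n$ is a positive multiple of an integer $a$ that works for both families.

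### 5.1. Lattices of theta functions

The schemes $X_R$ and $X'_R$ have the same generic fiber $P=\operatorname{Pic}^{g-1}(C)$. By Lemmas 2.2–2.4, their special fibers have dimension at most $g$. Let $Y$ be the normalization of the closure of $P$ in $X'_R$. It is finite over $X'_R$.

Define two lattices in $V_n=H^0(P,O(n\Theta))$:
$$\Lambda_n=\text{the image of }H^0(X_R,O(n\Theta)),\qquad\Lambda'_n=H^0(Y,O(n\Theta)).$$
The line $\det V_n$ also contains the lattices $b^*D_n$ and $b'^*D'_n$.

**Lemma 5.1.** *Both $[b^*D_n:\det\Lambda_n]$ and $[b'^*D'_n:\det\Lambda'_n]$ are $O(n^g)$.*

*Proof.* Consider the coherent sheaves $T_i=\mathcal Tor_i^{O_B}(O_X,R)$ on $X_R$. They vanish for large $i$, because $B$ is regular. For $i>0$, they are supported on the special fiber, because $X$ is flat over the locus of smooth curves.

For $n\gg0$, base change and Serre vanishing give
$$H^{-i}\bigl(Lb^*R\pi_*O(n\Theta)\bigr)=H^0(X_R,T_i(n\Theta)).$$
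So the first index is an alternating sum of the lengths of these modules for $i>0$ and of the torsion submodule for $i=0$. Each of them is the module of sections of a twist of a fixed coherent sheaf supported in dimension at most $g$. Its length is therefore $O(n^g)$.

The same argument applies to $X'_R$. Passing to $Y$ changes the lattice by a module of length $O(n^g)$, because the cokernel of $O_{X'_R}\to O_Y$ is supported on the special fiber. $\square$

### 5.2. Acyclic extensions

**Lemma 5.2.** *Let $A$ be a complete discrete valuation ring dominating $R$, and let $L$ be a line bundle on the generic fiber of $\mathcal C_A$. Suppose $L$ extends to an $A$-flat coherent sheaf $F$ on $\mathcal C'_A$ with acyclic special fiber. Then it has such an extension to $\mathcal C_A$.*

*Proof.* By [Li], there is a regular projective model $W$ with birational morphisms
$$\mathcal C'_A\xleftarrow{\ \rho\ }W\xrightarrow{\ \tau\ }\mathcal C_A.$$
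Let $\widetilde F$ be the quotient of $\rho^*F$ by its torsion. We claim that $R\rho_*\widetilde F=F$.

The surface $\mathcal C'_A$ is normal with rational singularities, so $R^1\rho_*O_W=0$. Locally over $\mathcal C'_A$, the sheaf $\widetilde F$ is a quotient of a free sheaf, and $R^2\rho_*=0$. Hence $R^1\rho_*\widetilde F=0$.

The special fiber of $F$ has no subsheaves of finite length, so $F$ has depth two at closed points. The injection $F\to\rho_*\widetilde F$ has cokernel of finite length, and therefore splits. Since $\rho_*\widetilde F$ is torsion-free, the cokernel vanishes. This proves the claim.

By Nakayama's lemma, $R\Gamma(F)=0$. Thus $R\Gamma(\widetilde F)=0$. Now set $G=\tau_*\widetilde F$. It is an $A$-flat extension of $L$. The Leray spectral sequence gives
$$H^0(G)=H^0(\widetilde F)=0,\qquad H^1(G)\subset H^1(\widetilde F)=0.$$
So $R\Gamma(G)=0$, and the special fiber of $G$ is acyclic by base change. $\square$

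**Proposition 5.3.** $\Lambda_n\subset\Lambda'_n$.

*Proof.* Take $s\in\Lambda_n$. As $Y$ is normal, it suffices to show that $s$ is regular at every generic point $\xi$ of the special fiber of $Y$. The closure of $\xi$ has dimension $g$, so $\theta^a(\xi)\ne0$ by Lemma 2.3. We must therefore show that the rational function $s/\theta^n$ belongs to the discrete valuation ring $O_{Y,\xi}$.

Choose a complete discrete valuation ring $A$ dominating $O_{Y,\xi}$. After enlarging $A$, we may assume that the generic point of $P$ is represented by a line bundle $L$ over the fraction field of $A$, and that $L$ extends to a flat family $F$ of semistable sheaves on $\mathcal C'_A$.

Since $M'$ is separated, the class of the special fiber of $F$ is the image of $\xi$. That fiber is thus acyclic. Lemma 5.2 provides an extension $G$ of $L$ to $\mathcal C_A$ with acyclic, and hence semistable, special fiber.

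By properness, $L$ extends to a map $\operatorname{Spec}A\to X_R$. Since $M$ is separated, its composition with the map to $M$ is the classifying map of $G$. Therefore $\theta^n$ generates the pullback of $O(n\Theta)$ from $X_R$ to $\operatorname{Spec}A$.

As $s$ comes from a section over $X_R$, we get $s/\theta^n\in A$. The ring $A$ dominates $O_{Y,\xi}$, so $s/\theta^n\in O_{Y,\xi}$. $\square$

### 5.3. Proof of Theorem B

For each $n$, Proposition 4.1 provides an integer $N>0$ and an isomorphism on $\overline{\mathcal M}_g$ over $\mathbb Z$:
$$D_n^{\otimes12N}\simeq\bigl(\lambda^{\otimes6n}\otimes O(-(n+1)\delta_0)\bigr)^{\otimes Nn^{g-1}(n-1)}.$$
Pull it back to $B'$ and to $U\subset B$. By Lemmas 2.2 and 3.1, the second pullback extends to an isomorphism on $B$, with $\delta$ in place of $\delta_0$.

Now pull back by $b$ and by $b'$. Over $K$, we obtain the same isomorphism of lines in both cases, namely the fiber at $C$. Comparing the two lattices on each side gives
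$$12\,[b^*D_n:b'^*D'_n]=n^{g-1}(n-1)\Bigl(6n\,c(\mathcal C)-(n+1)\bigl(\delta(\mathcal C)-\delta_0(C)\bigr)\Bigr).$$
On the other hand, Lemma 5.1 and Proposition 5.3 give
$$[b^*D_n:b'^*D'_n]=-\operatorname{length}(\Lambda'_n/\Lambda_n)+O(n^g).$$
Therefore
$$\delta(\mathcal C)-\delta_0(C)-6\,c(\mathcal C)=12\lim_{n\to\infty}\frac{\operatorname{length}(\Lambda'_n/\Lambda_n)}{n^{g+1}}\ge0.\qquad\square$$

## 6. Néron differentials and the geometric genus

### 6.1. Proof of the Corollary

Localize at a prime. Suppose first that $F$ is primitive. It defines a flat model $\mathcal C$, and $\omega_F$ generates $\lambda(\mathcal C)$ by adjunction. After extending $R$, the model is a spectral curve with $\delta(\mathcal C)=v(\Delta(F))$. By (1) and Theorem B,
$$6\,v(\mathfrak u)\le6\,c(\mathcal C)\le v(\Delta(F)).$$

Multiplying $F$ by $\varpi$ increases $v(\mathfrak u)$ by $g$. It increases $v(\Delta(F))$ by $3(d-1)^2\ge6g$. So the inequality holds for all $F$. $\square$

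### 6.2. Proof of Theorem C

In the next two lemmas, $R$ is complete with algebraically closed residue field.

**Lemma 6.1.** *If the special fiber of $\mathcal C$ is reduced with planar singularities, then*
$$c(\mathcal C)=c(J)+\sum_{s}p_g(\mathcal C,s),$$
*where $s$ runs over the singular points of the surface $\mathcal C$.*

*Proof.* The surface $\mathcal C$ is normal. A resolution $\rho:W\to\mathcal C$ gives an exact sequence
$$0\to H^1(\mathcal C,O)\to H^1(W,O)\to H^0(\mathcal C,R^1\rho_*O)\to0.$$
The special fiber of $W$ has a component of multiplicity one. By Raynaud's theorem [BLR, 9.5, Theorem 4], $\operatorname{Pic}^0_{W/R}$ is then the identity component of the Néron model. Its Lie algebra is $H^1(W,O)$. Dualizing, we find $[\lambda(\mathcal C):\lambda_N]=\sum_sp_g(\mathcal C,s)$. Now use (1). $\square$

**Lemma 6.2.** *Let $S$ be as in Theorem C, with $\mu(S/R)>0$. There is a flat plane curve $\mathcal C$ over $R$ of degree at least four that is smooth over $R$ outside one closed point, where its completion is isomorphic to $S$.*

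*Proof.* Let $\mathfrak m$ be the maximal ideal of $R[[x,y]]$, and let $I=(f,f_x,f_y)\subset\mathfrak m$. We first recall Tougeron's argument that adding an element of $\mathfrak mI^2$ to $f$ does not change $S$.

After multiplying the new equation by a unit, we may assume that the added element is $\nabla f^{\,t}\,T\,\nabla f$, where $T$ is a matrix with entries in $\mathfrak m$. By Taylor's formula, the substitution $(x,y)\mapsto(x,y)+U\nabla f$ adds to $f$ the element
$$\nabla f^{\,t}\bigl(U+U^tQ(U)U\bigr)\nabla f,$$
where $Q$ is a matrix of power series. The equation $U+U^tQ(U)U=T$ can be solved by successive approximation, with entries in $\mathfrak m$. The resulting substitution is the identity modulo $\mathfrak m^2$, so it is an automorphism.

Choose $N\ge3$ with $(x,y)^N\subset\mathfrak mI^2$. Consider the plane curves of degree $N+1$ whose affine equation is congruent to $f$ modulo $(x,y)^N$. They all have completion $S$ at the origin.

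Over the residue field, forms of degree $N+1$ vanishing to order $N$ at the origin realize every $1$-jet at any other point of $\mathbb P^2$. By a dimension count, a general choice has special fiber smooth away from the origin.

The singular subscheme of this curve is proper over $R$. It meets the special fiber only at the origin, where it has finite length. So it is supported at that point. $\square$

*Proof of Theorem C.* If $\mu(S/R)=0$, then $S$ is regular and there is nothing to prove. Otherwise, take $\mathcal C$ from Lemma 6.2. By Lemma 6.1 and Theorem B,
$$6\,p_g(S)\le6\,c(\mathcal C)\le\delta(\mathcal C)=\mu(S/R).$$

For the second statement, extend $R$ so that it is complete with algebraically closed residue field and $C$ has stable reduction. Then $c(J)=0$, so Lemma 6.1 gives $c(\mathcal C)=\sum_sp_g(\mathcal C,s)$. The number $\delta(\mathcal C)$ is the sum of the local Milnor numbers. It remains to apply the first statement at each point. $\square$
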